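\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\act}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
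\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title[Slowly oscillating recurrence coefficients]
{A short proof of the asymptotics of orthogonal polynomials
with slowly oscillating recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Swiderski and Trojan on the uniform asymptotics of
orthonormal polynomials whose $N$-step transfer matrices are in the Stolz class. Iterated
diagonalization is replaced by a scalar recursion, which is controlled by Newton's interpolation
formula and Cauchy's estimate. It produces a slowly varying solution of the Riccati equation.
The bounds on generalized eigenvectors, the limit of Tur\'an determinants, the density of an
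orthogonality measure and the asymptotic formula are all read off from this one solution.
\end{abstract}

\maketitle

\section{Introduction}
Let $(a_k : k \in \NN_0)$ be a sequence of positive numbers and $(b_k : k \in \NN_0)$ a sequence of
real numbers. They form the off-diagonal and the diagonal of a \emph{Jacobi matrix}, which need not
be bounded or essentially self-adjoint. By a \emph{generalized eigenvector} associated with
$x \in \RR$ we mean a non-zero real solution $(u_k : k \in \NN_0)$ of
\begin{equation}
	\label{eq:rec}
	\begin{pmatrix} u_k \\ u_{k+1} \end{pmatrix}
	= B_k(x) \begin{pmatrix} u_{k-1} \\ u_k \end{pmatrix},
	\qquad
	B_k(x) = \begin{pmatrix} 0 & 1 \\ -\frac{a_{k-1}}{a_k} & \frac{x-b_k}{a_k} \end{pmatrix},
	\qquad k \geq 1.
\end{equation}
The orthonormal polynomials $(p_k)$ are the solution with $p_0 = 1$ and $p_1(x) = (x-b_0)/a_0$.
We put $a_{-1} = 1$ and $p_{-1} = 0$, so that they satisfy \eqref{eq:rec} for $k = 0$ as well.

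Throughout the article, $N, r \in \NN$ and $i \in \{0, 1, \ldots, N-1\}$ are fixed. We write
\[
	L_n = nN+i, \qquad X_k = B_{k+N-1} \cdots B_{k+1} B_k,
\]
and, with $\discr X = (\tr X)^2 - 4 \det X$,
\[
	\Lambda = \Big\{x \in \RR : \text{the limit }
	h(x) = \lim_{n \to \infty} \discr X_{L_n}(x) \text{ exists and is negative} \Big\}.
\]
For a compact set $K \subset \RR$, the \emph{Stolz class} $\calD_r(K)$ consists of the uniformly
bounded sequences of continuous mappings $T_n : K \to \GL(2, \RR)$ such that
\[
	\sum_n \sup_{x \in K} \big\| \Delta^j T_n(x) \big\|^{r/j} < \infty,
	\qquad j = 1, \ldots, r,
\]
where $\Delta T_n = T_{n+1} - T_n$. The two hypotheses we work with are
\begin{gather}
	\label{eq:stolz}
	(X_{L_n} : n \in \NN) \in \calD_r(K), \\
	\label{eq:ratio}
	\lim_{n \to \infty} \frac{a_{L_n+N-1}}{a_{L_n-1}} = 1.
\end{gather}

Our purpose is to give a simple proof of the main result of \'Swiderski and Trojan \cite{ST}, stated
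below as Theorem \ref{thm:C}, together with the two theorems of \cite{ST} that lead up to it. The
first of them concerns all generalized eigenvectors. In \cite{ST} it is stated with the hypothesis
\eqref{eq:ratio}, which is not needed.

\begin{maintheorem}
	\label{thm:A}
	Let $K \subset \Lambda$ be a compact set for which \eqref{eq:stolz} holds. There is $c > 1$ such
	that, whenever $(u_k)$ is a generalized eigenvector associated with a point of $K$,
	\[
		c^{-1} \big(u_0^2 + u_1^2\big) \leq a_{L_n-1} \big(u_{L_n-1}^2 + u_{L_n}^2\big)
		\leq c \big(u_0^2 + u_1^2\big), \qquad n \geq 1.
	\]
\end{maintheorem}

The second one recovers the density of an orthogonality measure from the $N$-shifted Tur\'an
determinants
\[
	\scrD_k = p_k p_{k+N-1} - p_{k-1} p_{k+N}.
\]
Formulas of this kind were obtained for coefficients of bounded variation by M\'at\'e and Nevai
\cite{MN}, for periodic backgrounds by Geronimo and Van Assche \cite{GVA}, and for unbounded
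coefficients by \'Swiderski \cite{Sw}. Intervals are always understood to have non-empty interior.

\begin{maintheorem}
	\label{thm:B}
	Let $K \subset \Lambda$ be a compact interval, and assume \eqref{eq:stolz} and \eqref{eq:ratio}.
	Then $a_{L_n+N-1} |\scrD_{L_n}|$ converges uniformly on $K$ to a positive continuous function $g$.
	Furthermore, the polynomials $(p_k)$ are orthonormal with respect to a probability measure $\nu$
	which is absolutely continuous on $K$, with
	\[
		\nu'(x) = \frac{\sqrt{-h(x)}}{2 \pi g(x)}, \qquad x \in K.
	\]
\end{maintheorem}

The main theorem describes the polynomials themselves. For $r = 1$, its predecessors are due to
M\'at\'e, Nevai and Totik \cite{MNT}, Geronimo and Van Assche \cite{GVA}, and Aptekarev and
Geronimo \cite{AG}.

\begin{maintheorem}
	\label{thm:C}
	Let $K \subset \Lambda$ be a compact interval, assume \eqref{eq:stolz} and \eqref{eq:ratio}, and
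	suppose that $(X_{L_n})$ converges on $K$ to a mapping $\calX$. Let $\nu$ be as in
	Theorem \ref{thm:B}. Then there are $M \geq 1$ and continuous functions $\eta : K \to \RR$ and
	$\theta_j : K \to (0, \pi)$, $j > M$, such that
	$\theta_j \to \arccos \big(\tfrac{1}{2} \tr \calX\big)$ uniformly on $K$, and
	\[
		\lim_{n \to \infty} \sup_{x \in K} \Bigg|
		\sqrt{a_{L_n-1}} \, p_{L_n}(x)
		- \sqrt{\frac{2 \big|[\calX(x)]_{2,1}\big|}{\pi \nu'(x) \sqrt{-h(x)}}}
		\sin \Big( \sum_{j=M+1}^n \theta_j(x) + \eta(x) \Big) \Bigg| = 0.
	\]
\end{maintheorem}

The classes $\calD_r$ originate in the work of Stolz \cite{Stolz}, who treated them by repeated
diagonalization of the transfer matrices; see also Moszy\'nski \cite{Mo}. The proof in \cite{ST}
follows this route. It develops product and composition rules for a scale of auxiliary classes
$\calD_{r,s}$, and carries these classes through the successive diagonalizations. The convergence
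of Tur\'an determinants and the asymptotics of the polynomials are then established by separate
arguments. The density and the amplitude are each identified by periodic truncation, with the help
of results from \cite{Sw} and \cite{GVA}. The later Levinson-type theorems in \cite{STess} rest on
the same calculus. We know of no earlier proof of Theorem \ref{thm:C} that avoids it.

Here we use neither auxiliary classes nor diagonalization. We let $X_{L_n}(x)$ act on the upper
half-plane, and find an orbit that follows the fixed points of these transformations, see
Theorem \ref{thm:orbit}. The key observation is that the polynomial interpolating $r+1$ consecutive
matrices is nearly constant on a complex disc of radius comparable to $1/\epsilon_n$, where the
Stolz condition says precisely that $\sum \epsilon_n^r < \infty$. By Cauchy's estimate, every
difference taken on that disc gains a factor $\epsilon_n$. Once the orbit is found, it defines one
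complex quantity whose modulus is conserved. The modulus gives Theorem \ref{thm:A} and the limit in
Theorem \ref{thm:B}, and the argument gives Theorem \ref{thm:C}. Only textbook facts are used
without proof.

Several ingredients are borrowed. Hyperbolic geometry was applied to absolutely continuous spectrum
by Froese, Hasler and Spitzer \cite{FHS}. The recursion \eqref{eq:w} is a discrete form of Fraser's
iteration for slow manifolds \cite{Fraser}. Cauchy's estimates on shrinking domains are standard
for analytic slow--fast systems, see Neishtadt \cite{Ne}, and Agocs and Barnett \cite{AB} study a
similar iteration for the Riccati differential equation with analytic coefficients. Polynomial
interpolation has been used in discrete averaging by Gelfreich and Vieiro \cite{GV}. The periodic
truncation in Section \ref{sec:density} is that of \cite{GVA, ST}. What we believe to be new is the
use of interpolation to bring the Stolz class within reach of the analytic method, and the
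resulting proof.

The article is arranged as follows. Section \ref{sec:mobius} recalls a few facts on M\"obius
transformations. In Section \ref{sec:riccati} we construct the orbit. Theorems \ref{thm:A},
\ref{thm:B} and \ref{thm:C} are deduced in Sections \ref{sec:turan}, \ref{sec:density} and
\ref{sec:asymp}, respectively. In Section \ref{sec:appl} we apply the method to an example in which
the discriminants do not converge.

\subsection{Notation}
We write $\NN = \{1, 2, \ldots\}$, $\NN_0 = \NN \cup \{0\}$ and $\HH = \{z \in \CC : \Im z > 0\}$.
The imaginary unit is $\ui$. Matrices carry the operator norm, and $[T]_{j,k}$ are the entries of
$T$. For a function $F$ of a complex variable, $\Delta F(t) = F(t+1) - F(t)$.

\section{M\"obius transformations}
\label{sec:mobius}
A matrix $T \in \GL(2, \CC)$ acts on the Riemann sphere by
\[
	T\act{z} = \frac{[T]_{1,1} z + [T]_{1,2}}{\kappa(T, z)},
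	\qquad\text{where}\qquad
	\kappa(T, z) = [T]_{2,1} z + [T]_{2,2}.
\]
Real matrices with positive determinant act on $\HH$ as isometries of the hyperbolic metric $d$.
This metric is complete, its closed balls are compact, and on each compact subset of $\HH$ it is
comparable to the Euclidean one.

The finite fixed points of $T$ are the roots of
\[
	q_T(z) = [T]_{2,1} z^2 + \big([T]_{2,2} - [T]_{1,1}\big) z - [T]_{1,2}.
\]
Let $\calU$ be the set of $T \in \GL(2, \CC)$ for which $q_T$ has degree two and has a root in each
of the half-planes $\HH$ and $-\HH$. The root in $\HH$ is denoted by $\zeta(T)$. Since the roots are
simple, $\calU$ is open and $\zeta : \calU \to \HH$ is holomorphic. Note that $\kappa(T, \zeta(T))$
is an eigenvalue of $T$, with the eigenvector $(\zeta(T), 1)^t$.

We call $T$ \emph{elliptic} if it is real and $\discr T < 0$. In this case $\det T > 0$. As
$\discr T$ is also the discriminant of $q_T$, we have $T \in \calU$ and
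\begin{equation}
	\label{eq:zeta}
	q_T(z) = [T]_{2,1} \big(z - \zeta(T)\big) \big(z - \overline{\zeta(T)}\big),
	\qquad
	\Im \zeta(T) = \frac{\sqrt{-\discr T}}{2 |[T]_{2,1}|}.
\end{equation}

For $z \in \HH$ and $v = (v_1, v_2)^t \in \RR^2$, let
\[
	\xi(z, v) = \frac{v_1 - z v_2}{\sqrt{\Im z}}.
\]
Then $|\xi(z, v)|^2$ is a positive definite quadratic form in $v$, whose coefficients depend smoothly
on $z$.

\begin{lemma}
	\label{lem:xi}
	If $T$ is real and $\det T > 0$, then for all $z \in \HH$ and $v \in \RR^2$,
	\[
		\xi\big(T\act{z}, Tv\big) = \sqrt{\det T} \, \frac{|\kappa(T, z)|}{\kappa(T, z)} \, \xi(z, v).
	\]
\end{lemma}
\begin{proof}
	It is enough to combine the two identities
	\[
		(Tv)_1 - T\act{z} (Tv)_2 = \frac{\det T}{\kappa(T, z)} (v_1 - z v_2),
		\qquad
		\Im T\act{z} = \frac{\det T}{|\kappa(T, z)|^2} \Im z. \qedhere
	\]
\end{proof}

\section{Riccati equation in the Stolz class}
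\label{sec:riccati}
The following theorem is the only place where the summability conditions defining $\calD_r(K)$ are
exploited.

\begin{theorem}
	\label{thm:orbit}
	Let $K \subset \RR$ be compact, and let $\calE$ be a compact set of elliptic matrices. Suppose that
	$(T_n) \in \calD_r(K)$, and that $T_n(K) \subset \calE$ for all large $n$. Then there are
	continuous functions $f_n : K \to \HH$, defined for all large $n$, such that
	\[
		f_{n+1} = T_n\act{f_n},
		\qquad\text{and}\qquad
		\lim_{n \to \infty} \sup_K d\big(f_n, \zeta(T_n)\big) = 0.
	\]
\end{theorem}
\begin{proof}
	We first solve the equation up to a summable error. For a complex matrix $T$ and $w \in \CC$, let
	\[
		\Phi(T, w) = \zeta\left( \begin{pmatrix} 1 & -w \\ 0 & 1 \end{pmatrix} T \right).
	\]
	This function is holomorphic on an open set containing $\calE \times \{0\}$, and
	\begin{equation}
		\label{eq:Phi}
		T\act{\Phi(T, w)} = \Phi(T, w) + w, \qquad \Phi(T, 0) = \zeta(T).
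	\end{equation}
	Choose $\delta \in (0, 1)$ so that the domain of $\Phi$ contains the compact set
	\[
		\calN = \big\{(T, w) : \dist(T, \calE) \leq \delta, \ |w| \leq \delta \big\},
	\]
	and let $C$ be a common bound for $|\Phi|$ and $|\partial_w \Phi|$ on $\calN$. We define
	\begin{equation}
		\label{eq:w}
		w_n^{(0)} = 0, \qquad
		w_n^{(k+1)} = \Phi\big(T_{n+1}, w_{n+1}^{(k)}\big) - \Phi\big(T_n, w_n^{(k)}\big),
		\qquad 0 \leq k < r.
	\end{equation}
	Since $\Delta T_n \to 0$ uniformly on $K$ and $\Phi$ is uniformly continuous on $\calN$, induction
	on $k$ shows that $w_n^{(k)}$ is defined and continuous on $K$ for large $n$, and tends to $0$
	uniformly. Hence the functions $y_n = \Phi\big(T_n, w_n^{(r-1)}\big)$ satisfy
	\begin{equation}
		\label{eq:y}
		\lim_{n \to \infty} \sup_K |y_n - \zeta(T_n)| = 0.
	\end{equation}
	By \eqref{eq:w}, $y_{n+1} = y_n + w_n^{(r)}$, while by \eqref{eq:Phi},
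	$T_n\act{y_n} = y_n + w_n^{(r-1)}$. Thus
	\begin{equation}
		\label{eq:defect}
		y_{n+1} - T_n\act{y_n} = w_n^{(r)} - w_n^{(r-1)}.
	\end{equation}
	To estimate this error, we set
	\[
		\epsilon_n = 2^{-n} + \max_{1 \leq j \leq r} \sup_K \|\Delta^j T_n\|^{1/j}.
	\]
	Since $(T_n) \in \calD_r(K)$, we have $\sum_n \epsilon_n^r < \infty$.

	\begin{claim}
		\label{clm:main}
		For all large $n$,
		\[
			\sup_K \big|w_n^{(r)} - w_n^{(r-1)}\big|
			\leq \big(4C(r+1)/\delta\big)^r \epsilon_n^r.
		\]
	\end{claim}
	Fix $x \in K$, and omit it from the notation. Let
	\[
		R = \frac{\delta}{2(r+1)\epsilon_n},
		\qquad
		D_k = \big\{t \in \CC : |t| < (r+1-k) R \big\}, \qquad 0 \leq k \leq r,
	\]
	where $n$ is so large that $R \geq \max\{2, 2C/\delta\}$. Newton's polynomial
	\[
		P(t) = \sum_{j=0}^r \binom{t}{j} \Delta^j T_n
	\]
	satisfies $P(l) = T_{n+l}$ for $l = 0, 1, \ldots, r$. If $t \in D_0$, then
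	$|t-l|/(l+1) \leq (r+1)R$ for every $l \in \NN_0$, so $\big|\binom{t}{j}\big| \leq ((r+1)R)^j$.
	As $\|\Delta^j T_n\| \leq \epsilon_n^j$, we get
	\begin{equation}
		\label{eq:P}
		\|P(t) - T_n\| \leq \sum_{j=1}^r (\delta/2)^j \leq \delta, \qquad t \in D_0.
	\end{equation}
	If $t \in D_{k+1}$, then the distance from the segment $[t, t+1]$ to the boundary of $D_k$ is at
	least $R - 1 \geq R/2$. Therefore, Cauchy's estimate for $F'$ gives
	\begin{equation}
		\label{eq:cauchy}
		\sup_{D_{k+1}} |\Delta F| \leq \frac{2}{R} \sup_{D_k} |F|
	\end{equation}
	for every $F$ holomorphic on $D_k$. We now run the recursion \eqref{eq:w} with $P$ in place of
	$(T_n)$, that is,
	\[
		W_0 = 0, \qquad W_{k+1} = \Delta \big( \Phi(P, W_k) \big), \qquad 0 \leq k < r.
	\]
	If $W_k$ is holomorphic and bounded by $\delta$ on $D_k$, then by \eqref{eq:P} the pair $(P, W_k)$
	maps $D_k$ into $\calN$. So by \eqref{eq:cauchy}, $W_{k+1}$ is holomorphic and bounded by
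	$2C/R \leq \delta$ on $D_{k+1}$. Thus all the $W_k$ are well defined. For $1 \leq k < r$, applying
	\eqref{eq:cauchy} to $F = \Phi(P, W_k) - \Phi(P, W_{k-1})$ yields
	\[
		\sup_{D_{k+1}} |W_{k+1} - W_k| \leq \frac{2C}{R} \sup_{D_k} |W_k - W_{k-1}|.
	\]
	Since $|W_1 - W_0| \leq 2C/R$ on $D_1$, we obtain $|W_r(0) - W_{r-1}(0)| \leq (2C/R)^r$. Finally,
	by induction on $k$, we have $W_k(l) = w_{n+l}^{(k)}$ for $l = 0, 1, \ldots, r-k$. This proves the
	claim.

	It remains to remove the error. By \eqref{eq:y} and \eqref{eq:defect}, for large $n$ the values of
	$y_{n+1}$ and $T_n\act{y_n}$ lie in a fixed compact subset of $\HH$. So by Claim \ref{clm:main},
	there is $c > 0$ such that on $K$,
	\[
		d\big(y_{n+1}, T_n\act{y_n}\big) \leq c \epsilon_n^r.
	\]
	For $m \geq n$, let $f_{n,m} = (T_{m-1} \cdots T_n)^{-1}\act{y_m}$, with $f_{n,n} = y_n$. The
	matrices act as isometries, thus
	\[
		d(f_{n,m+1}, f_{n,m}) = d\big(y_{m+1}, T_m\act{y_m}\big) \leq c \epsilon_m^r.
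	\]
	Consequently, as $m \to \infty$, the functions $f_{n,m}$ converge uniformly to a continuous function
	$f_n : K \to \HH$, and
	\[
		d(f_n, y_n) \leq c \sum_{m \geq n} \epsilon_m^r.
	\]
	Passing to the limit in $f_{n+1,m} = T_n\act{f_{n,m}}$ gives $f_{n+1} = T_n\act{f_n}$. In view of
	\eqref{eq:y}, the theorem is proved.
\end{proof}

\section{Generalized eigenvectors and Tur\'an determinants}
\label{sec:turan}
Let $K \subset \Lambda$ be a compact set for which \eqref{eq:stolz} holds. The entries of $X_k$ are
polynomials of degree at most $N$. In a finite-dimensional space of functions on $K$, pointwise
convergence is uniform. So $\discr X_{L_n} \to h$ uniformly on $K$, and $h$ is continuous and
negative there. As $(X_{L_n})$ is uniformly bounded,
\begin{equation}
	\label{eq:elliptic}
	\text{there is a compact set $\calE$ of elliptic matrices with
	$X_{L_n}(K) \subset \calE$ for all large $n$.}
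\end{equation}
We apply Theorem \ref{thm:orbit} to $T_n = X_{L_n}$. For one large $n$ we put $z_{L_n} = f_n$, and
we propagate this function forwards and backwards by the matrices $B_k$, whose determinants
$a_{k-1}/a_k$ are positive. This gives continuous functions $z_k : K \to \HH$, $k \in \NN_0$, such
that
\begin{equation}
	\label{eq:z}
	z_{k+1} = B_k\act{z_k},
	\qquad\text{and}\qquad
	\lim_{n \to \infty} \sup_K d\big(z_{L_n}, \zeta(X_{L_n})\big) = 0.
\end{equation}
In particular, the values of $z_1$ and of all the $z_{L_n}$ lie in one compact subset of $\HH$.

For a generalized eigenvector $u$ associated with $x \in K$, we set
\begin{equation}
	\label{eq:xik}
	\xi_k(u) = \sqrt{a_{k-1}} \, \xi\big(z_k, (u_{k-1}, u_k)^t\big)
	= \sqrt{\frac{a_{k-1}}{\Im z_k}} \, (u_{k-1} - z_k u_k).
\end{equation}
By Lemma \ref{lem:xi} with $T = B_k$, \emph{the modulus $|\xi_k(u)|$ does not depend on $k$.}

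\begin{proof}[Proof of Theorem \ref{thm:A}]
	For $z$ in a compact subset of $\HH$, the form $|\xi(z, v)|^2$ is uniformly comparable to
	$v_1^2 + v_2^2$. So the assertion follows from $|\xi_{L_n}(u)|^2 = |\xi_1(u)|^2$.
\end{proof}

For the polynomials we may start from $k = 0$, which gives
\begin{equation}
	\label{eq:rho}
	|\xi_k(p)|^2 = \rho, \qquad\text{where}\qquad
	\rho = \frac{|z_0|^2}{\Im z_0} = \frac{1}{\Im(-1/z_0)}.
\end{equation}
The function $\rho$ is positive and continuous on $K$.

\begin{proposition}
	\label{prop:turan}
	Let $K \subset \Lambda$ be compact, and assume \eqref{eq:stolz} and \eqref{eq:ratio}. Then
	$a_{L_n+N-1} |\scrD_{L_n}|$ converges uniformly on $K$ to $g = \tfrac{1}{2} \rho \sqrt{-h}$.
\end{proposition}
\begin{proof}
	Let $L = L_n$ be large, $T = X_L$ and $v = (p_{L-1}, p_L)^t$. Since $(p_{L+N-1}, p_{L+N})^t = Tv$,
	by \eqref{eq:zeta},
	\[
		-\scrD_L = [T]_{2,1} v_1^2 + \big([T]_{2,2} - [T]_{1,1}\big) v_1 v_2 - [T]_{1,2} v_2^2
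		= [T]_{2,1} |v_1 - \zeta(T) v_2|^2,
	\]
	and so
	\[
		a_{L+N-1} |\scrD_L| = \frac{a_{L+N-1}}{a_{L-1}} \cdot \frac{\sqrt{-\discr T}}{2}
		\cdot a_{L-1} \big|\xi(\zeta(T), v)\big|^2.
	\]
	By Theorem \ref{thm:A}, $a_{L-1}(v_1^2 + v_2^2)$ is uniformly bounded. Hence, by \eqref{eq:z}, the
	last factor differs from $a_{L-1} |\xi(z_L, v)|^2 = \rho$ by a quantity that tends to $0$
	uniformly on $K$.
\end{proof}

\section{Density of the orthogonality measure}
\label{sec:density}
We recall the standard facts about a bounded Jacobi matrix $J$ with coefficients $(\tilde{a}_k)$ and
$(\tilde{b}_k)$, see e.g. \cite[Chapters 1--3]{Simon}. Its polynomials are orthonormal with respect
to the spectral measure $\mu$ of the first basis vector. Let $\mu^{[k]}$ be the corresponding measure
for the matrix $J$ with its first $k$ rows and columns removed, and let
$m_k(x) = \int (t-x)^{-1} \mu^{[k]}(\mathrm{d} t)$. Then $m_k$ maps $\HH$ holomorphically into $\HH$,
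and
\begin{equation}
	\label{eq:strip}
	1/m_k(x) = \tilde{b}_k - x - \tilde{a}_k^2 m_{k+1}(x), \qquad x \in \HH.
\end{equation}
If $m_0$ extends continuously to an open interval of $\RR$, then by the Stieltjes inversion formula,
$\mu$ is absolutely continuous on that interval, with the density $\pi^{-1} \Im m_0$.

Observe that the construction of $(z_k)$ and $\rho$ used only \eqref{eq:stolz} and
\eqref{eq:elliptic}.

\begin{proposition}
	\label{prop:density}
	Let $K$ be a compact interval, and assume \eqref{eq:stolz}, \eqref{eq:ratio} and
	\eqref{eq:elliptic}. Then the polynomials $(p_k)$ are orthonormal with respect to a probability
	measure $\nu$ which, in the interior of $K$, is absolutely continuous with the density
	$1/(\pi \rho)$.
\end{proposition}
\begin{proof}
	Fix a large $n$, and let $L = L_n$. Consider the bounded Jacobi matrix whose coefficients are equal
	to $a_k, b_k$ for $k < L+N$, and are $N$-periodic for $k \geq L$. Let $\mu_n$ be its spectral
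	measure, and let $m_k$ be as above. We set
	\[
		s_k = -\frac{1}{a_{k-1} m_k} : \HH \to \HH, \qquad 0 \leq k \leq L+N.
	\]
	Then \eqref{eq:strip} reads $s_{k+1} = B_k\act{s_k}$ for $k < L+N$. By periodicity,
	$m_{L+N} = m_L$, so
	\[
		X_L\act{s_L} = s_{L+N} = \frac{a_{L-1}}{a_{L+N-1}} s_L.
	\]
	In other words, for $x \in \HH$, $s_L(x)$ is a fixed point of
	\[
		Y_n(x) = \diag\Big(1, \frac{a_{L-1}}{a_{L+N-1}}\Big) X_L(x).
	\]
	By \eqref{eq:ratio}, $Y_n - X_{L_n} \to 0$ uniformly on $K$. Thus, by \eqref{eq:elliptic}, $Y_n$ is
	elliptic on $K$ for large $n$, and by \eqref{eq:z},
	\begin{equation}
		\label{eq:Y}
		\lim_{n \to \infty} \sup_K d\big(\zeta(Y_n), z_{L_n}\big) = 0.
	\end{equation}
	As $\calU$ is open, for $x \in \HH$ close to $K$ we have $Y_n(x) \in \calU$, which forces
	$s_L(x) = \zeta(Y_n(x))$. Hence $s_L$ extends continuously to $K$, with values in $\HH$, and so does
	\[
		s_0 = (B_{L-1} \cdots B_0)^{-1}\act{s_L}.
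	\]
	On $K$ the matrices $B_k$ act as isometries, therefore $d(s_0, z_0) = d(\zeta(Y_n), z_L)$. Since
	$m_0 = -1/s_0$, the measure $\mu_n$ is absolutely continuous in the interior of $K$. By
	\eqref{eq:Y} and \eqref{eq:rho}, its density $\pi^{-1} \Im(-1/s_0)$ converges there uniformly to
	$1/(\pi \rho)$ as $n \to \infty$.

	The polynomials $p_0, \ldots, p_{L_n}$ are orthonormal with respect to $\mu_n$. In particular, each
	moment of $\mu_n$ is constant for large $n$. So the sequence $(\mu_n)$ is tight, and every
	polynomial is uniformly integrable with respect to it. A subsequence therefore converges weakly to
	a probability measure $\nu$ with respect to which all the $p_k$ are orthonormal. Integrating
	continuous functions supported in the interior of $K$, we see that $\nu$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
	On polynomials of bounded degree, the supremum norms over any two compact intervals are
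	equivalent. Hence \eqref{eq:stolz} holds on every compact interval, and $\discr X_{L_n}$ converges
	on $\RR$ to a polynomial, so that $\Lambda$ is open. We may thus apply Propositions
	\ref{prop:turan} and \ref{prop:density} to a compact interval in $\Lambda$ that contains $K$ in its
	interior. On the whole of $K$ we obtain
	\[
		\nu' = \frac{1}{\pi \rho} = \frac{\sqrt{-h}}{2 \pi g}. \qedhere
	\]
\end{proof}

\section{Asymptotics of the polynomials}
\label{sec:asymp}
It remains to follow the argument of $\xi_k = \xi_k(p)$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
	As in Section \ref{sec:turan}, the convergence $X_{L_n} \to \calX$ is uniform on $K$. The limit is
	continuous and elliptic, $\discr \calX = h$, and $\det \calX = 1$ by \eqref{eq:ratio}. In view of
	\eqref{eq:z}, uniformly on $K$,
	\[
		z_{L_n} \to \zeta(\calX),
		\qquad\text{and}\qquad
		\lambda_n := \kappa(X_{L_n}, z_{L_n}) \to \lambda := \kappa\big(\calX, \zeta(\calX)\big).
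	\]
	Being an eigenvalue of $\calX$, the number $\lambda$ has modulus $1$ and real part
	$\tfrac{1}{2} \tr \calX$. Its imaginary part $[\calX]_{2,1} \Im \zeta(\calX)$ does not vanish, so it
	has a constant sign $\sigma \in \{-1, 1\}$ on the interval $K$. Choose $M \geq 1$ such that
	$\sigma \Im \lambda_n > 0$ on $K$ for all $n \geq M$. Then
	\[
		\lambda_n = |\lambda_n| e^{\ui \sigma \theta_{n+1}}, \qquad n \geq M,
	\]
	where the functions $\theta_j : K \to (0, \pi)$ are continuous, and converge uniformly to
	$\arccos\big(\tfrac{1}{2} \tr \calX\big)$.

	Since $\det X_{L_n} = a_{L_n-1}/a_{L_{n+1}-1}$, Lemma \ref{lem:xi} with $T = X_{L_n}$ gives
	\[
		\xi_{L_{n+1}} = e^{-\ui \sigma \theta_{n+1}} \xi_{L_n}.
	\]
	The function $\xi_{L_M}$ is continuous on the interval $K$, and its modulus is $\sqrt{\rho} > 0$. So
	we can write $\xi_{L_M} = \sigma \sqrt{\rho} \, e^{-\ui \sigma \eta}$ with a continuous real
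	function $\eta$. Then for $n \geq M$,
	\[
		\xi_{L_n} = \sigma \sqrt{\rho} \,
		\exp\Big(-\ui \sigma \Big(\sum_{j=M+1}^n \theta_j + \eta\Big)\Big).
	\]
	By \eqref{eq:xik}, $\Im \xi_k = -\sqrt{a_{k-1} \Im z_k} \, p_k$. Comparing the imaginary parts, we
	arrive at the exact formula
	\[
		\sqrt{a_{L_n-1}} \, p_{L_n} = \sqrt{\frac{\rho}{\Im z_{L_n}}} \,
		\sin\Big(\sum_{j=M+1}^n \theta_j + \eta\Big).
	\]
	Finally, $\rho = 2g/\sqrt{-h} = 1/(\pi \nu')$ by Proposition \ref{prop:turan} and Theorem
	\ref{thm:B}. Hence, by \eqref{eq:zeta},
	\[
		\frac{\rho}{\Im z_{L_n}} \to \frac{\rho}{\Im \zeta(\calX)}
		= \frac{2 |[\calX]_{2,1}|}{\pi \nu' \sqrt{-h}}
	\]
	uniformly on $K$, and the theorem is proved.
\end{proof}

\section{An application}
\label{sec:appl}
Proposition \ref{prop:density} does not require the discriminants to converge. We illustrate this
with a potential of the type studied in \cite{Stolz}, which does not decay.

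\begin{corollary}
	Let $a_k \equiv 1$ and $b_k = \beta \cos(k^\gamma)$, where $0 < \beta < 2$ and $0 < \gamma < 1$.
	On $(\beta - 2, 2 - \beta)$ the orthogonality measure is absolutely continuous, with a positive
	continuous density.
\end{corollary}
\begin{proof}
	Take $N = 1$, $r > 1/(1-\gamma)$, and a compact interval $K \subset (\beta - 2, 2 - \beta)$. Since
	$\Delta^j b_k = O(k^{-j(1-\gamma)})$, the condition \eqref{eq:stolz} holds, and \eqref{eq:ratio} is
	trivial. The discriminants $(x - b_k)^2 - 4$ are bounded above on $K$ by a negative constant, which
	gives \eqref{eq:elliptic}. As the coefficients are bounded, the orthogonality measure is unique, so
	it is the measure of Proposition \ref{prop:density} for every such $K$.
\end{proof}

\end{document}
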